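\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\cy}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Character degrees of subgroups and a logarithmic Taketa bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} It is conjectured that the derived length of a finite solvable group is bounded logarithmically by the number of its irreducible character degrees. We prove such a bound for all solvable groups when the number of degrees is maximized over the subnormal subgroups. For $p$-groups, subgroups of small index suffice. There is an absolute constant $c$ such that, if $k\ge2$ and every subgroup of index at most $p^{k^c}$ in a $p$-group $G$ has at most $k$ character degrees, then $G$ has a normal subgroup $H$ of class at most $2$ with $|G:H|\le p^{k^c}$ and $|H'|<p^k$.

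\section{Introduction}

For a finite group $G$, write $\cd(G)$ for the set of its irreducible character degrees. By a theorem of Taketa \cite[Theorem 5.12]{Isaacs}, the derived length of a monomial group, and so of a $p$-group, satisfies $\dl(G)\le|\cd(G)|$. A long-standing conjecture asserts that
\begin{equation}\label{conj}
\dl(G)\le c_1\log|\cd(G)|+c_2
\end{equation}
for all solvable groups, with absolute constants $c_1,c_2$. T. Keller \cite{Keller02} proved a bound of this form for $\dl(G/F(G))$, where $F(G)$ is the Fitting subgroup. The difficulty therefore lies in the normal $p$-subgroups.

For $p$-groups little is known; see \cite[Section 4]{Moreto}. Most of the work concerns normally monomial $p$-groups of maximal class. For these groups Keller, Ragan and Tims \cite{KRT} showed that $\dl(G)\le\frac12|\cd(G)|+\frac{11}{2}$. D. Yang and H. Lv \cite{YL} found their degree sets for $p=5$, and bounded their largest degree when the order is large. Recently Keller \cite{Keller26} proved \eqref{conj} for this class.

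We make no assumption on the structure of the group. Instead we take the character degrees of certain subgroups into account.

\begin{theoremA}
There are absolute constants $c$ and $c'$ such that the following hold for every integer $k\ge2$.

{\rm(1)} If $G$ is a $p$-group, then either $\dl(G)\le c\log_2k+3$, or $G$ has a subgroup of index at most $p^{k^c}$ with more than $k$ character degrees.

{\rm(2)} If $G$ is solvable and each subnormal subgroup of $G$ has at most $k$ character degrees, then $\dl(G)\le c'\log_2k$.
\end{theoremA}

Thus a solvable group of derived length $d$ always has a subnormal subgroup whose number of character degrees is exponential in $d$. The conjecture \eqref{conj} says that one can take the group itself. We do not prove this, and it remains open.

Theorem A comes from a structure theorem. Let $b(G)$ be the largest member of $\cd(G)$. Isaacs and Passman \cite{IP} proved that a $p$-group $G$ has an abelian subgroup of index at most $b(G)^4$. We obtain an analogue in which the \emph{number} of degrees replaces their size. The extraspecial groups show that a small derived subgroup has to be allowed.

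\begin{theoremB}
There is an absolute constant $c$ with the following property. Let $k\ge2$, and let $G$ be a $p$-group in which every subgroup of index at most $p^{k^c}$ has at most $k$ character degrees. Then $G$ has a normal subgroup $H$ of class at most $2$ such that
\[
|G:H|\le p^{k^c}\qquad\text{and}\qquad |H'|\le p^{k-1}.
\]
\end{theoremB}

In particular, two random elements of $G$ commute with probability at least $|G:H|^{-2}|H'|^{-1}$, which is at least $p^{-3k^c}$. For fixed $p$ there is also a converse: if $H\unlhd G$ has class at most $2$ and index $p^s$, then every subgroup of $G$ has at most $(s+1)|H'|$ degrees, by Lemma \ref{degrees}(1) and Clifford theory. In Section 4 we show that the logarithmic growth in Theorem A and the polynomial growth in Theorem B are of the right kind, and that Theorem B fails if only $\cd(G)$ is restricted. We have not tried to make $c$ small.

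Our treatment of class $2$ adapts the familiar device of discarding forms of low rank until the remaining ones are equidistributed, as in \cite{GT}. It is close in spirit to the comparison of subrank and geometric rank of tensors in \cite{CY}. Lemma \ref{normal} is a quantitative form, for $p$-groups, of an argument of P. M. Neumann \cite{Neumann}.

\section{Notations}

All groups are finite, and our character-theoretic notation follows \cite{Isaacs}. The terms of the lower central series are $\gamma_i(P)$. For $p$-groups $K\le P$ we put
\[
\ell(P)=\log_p|P|,\qquad \ell(P:K)=\log_p|P:K|.
\]
Fix an integer $k\ge2$, and define in turn
\begin{equation}\label{constants}
\begin{gathered}
W=5k^3,\qquad a=6k^2W,\qquad r=a+k,\qquad R=2kr,\\
u=4R^2+k^3,\qquad I=a+Wu+Wu^2,\qquad t=kI,\\
m=k(t+16Wt^4),\qquad M=m^2+kW,\qquad T=M+W+t.
\end{gathered}
\end{equation}
These are polynomials in $k$ which do not involve $p$. We choose an absolute constant $c$ such that $T\le k^c$ for all $k\ge2$.

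A $p$-group $P$ is called \emph{$n$-sparse} if each of its subgroups of index at most $p^n$ has at most $k$ character degrees. In that case every quotient of $P$ is $n$-sparse, and every subgroup of index $p^s\le p^n$ is $(n-s)$-sparse.

For a $p$-group $P$, let $\Lambda(P)=\mathrm{Hom}(P'/\gamma_3(P),\mathbb F_p)$. We regard the elements of this vector space as homomorphisms on $P'$ and call them \emph{forms}. A form $f$ gives an alternating bilinear form $(x,y)\mapsto f([x,y])$ on $P/\Phi(P)$. Its \emph{rank} is $\ell(P:\rad f)$, where
\[
\rad f=\{x\in P~|~f([x,y])=0\text{ for all }y\in P\}.
\]
Rank is subadditive. We say that $P$ has \emph{high rank} if every nonzero form has rank at least $W$. In particular, abelian groups have high rank. If $\gamma_3(P)\le N\le P'$, then $\Lambda(P/N)$ is the space of forms vanishing on $N$, and their ranks are unchanged.

Finally, suppose that $P$ has class at most $2$. For $\lambda\in\Irr(P')$ and $S\le P$ we put
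\[
\rad_\lambda S=\{x\in S~|~\lambda([x,y])=1\text{ for all }y\in S\},\qquad
e_\lambda(S)=\tfrac12\,\ell(S:\rad_\lambda S).
\]

\section{Proofs}

We shall use four known results.

\begin{lemm}\label{known}
Let $P$ be a $p$-group and $G$ a solvable group.

{\rm(1)} $P$ has an abelian subgroup of index at most $b(P)^4$.

{\rm(2)} If all conjugacy classes of $P$ have size at most $p^n$, then $\ell(P')\le n(n+1)/2$.

{\rm(3)} If $A$ is a maximal abelian normal subgroup of $P$ and $\ell(A)=n$, then $C_P(A)=A$ and $\ell(P)\le n(n+1)/2$.

{\rm(4)} $\dl(G/F(G))\le c_1\log_2|\cd(G)|+c_2$ for absolute constants $c_1,c_2$.
\end{lemm}
\begin{proof}
These are in \cite{IP}, \cite{VL}, \cite[III.7.3]{Huppert} and \cite{Keller02}, respectively.
\end{proof}

We begin with groups of class $2$.

\begin{lemm}\label{degrees}
Let $P$ be a $p$-group of class at most $2$, let $S,K\le P$, and let $\lambda\in\Irr(P')$.

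{\rm(1)} $\cd(S)=\{p^{e_\mu(S)}~|~\mu\in\Irr(P')\}$.

{\rm(2)} $e_\lambda(P)-\ell(P:K)\le e_\lambda(K)\le e_\lambda(P)$.

{\rm(3)} If $[S,K]=1$, then $e_\lambda(SK)=e_\lambda(S)+e_\lambda(K)$.

{\rm(4)} If $|\cd(P)|\le k$, then $\exp(P')\le p^{k-1}$.
\end{lemm}
\begin{proof}
(1) Each $\chi\in\Irr(S)$ lies over $\mu_{S'}$ for some $\mu\in\Irr(P')$, and every $\mu$ occurs. Then $Z(\chi)=\rad_\mu S$, and $\chi(1)^2=|S:Z(\chi)|$ by \cite[Theorem 2.31]{Isaacs}.

(2) The pairing $\lambda([x,y])$ is nondegenerate on the abelian group $V=P/\rad_\lambda P$. Let $V_0$ be the image of $K$. Then $|K:\rad_\lambda K|=|V_0:V_0\cap V_0^\perp|$, and $|V_0^\perp|=|V:V_0|\le|P:K|$. Both inequalities follow.

(3) Pulling the pairing back along the epimorphism $S\times K\to SK$ does not change the index of its radical. On $S\times K$ the radical is $\rad_\lambda S\times\rad_\lambda K$.

(4) If $\lambda\ne1$, then $V\ne1$ and its elements of order $p$ lie in the radical for $\lambda^p$. Hence $e_{\lambda^p}(P)<e_\lambda(P)$. So the powers of a character of order $p^n$ give $n+1$ different degrees.
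\end{proof}

\begin{lemm}\label{commutators}
Let $P$ be a $p$-group of class at most $2$ and high rank, with $\ell(P')\le k$. If $K\le P$ and $\ell(P:K)\le2k^3$, then every element of $P'$ is a commutator of two elements of $K$.
\end{lemm}
\begin{proof}
Let $1\ne\lambda\in\Irr(P')$. Some power of $\lambda$ has order $p$ and so corresponds to a nonzero form, whose radical contains $\rad_\lambda P$. Hence $2e_\lambda(P)\ge W$, and $2e_\lambda(K)\ge W-4k^3\ge k$ by Lemma \ref{degrees}(2). The average of $\lambda([x,y])$ over $x,y\in K$ is $p^{-2e_\lambda(K)}$. So for $z\in P'$, the proportion of pairs in $K\times K$ with $[x,y]=z$ is
\[
\frac1{|P'|}\sum_{\lambda\in\Irr(P')}\overline{\lambda(z)}\,p^{-2e_\lambda(K)}\ \ge\ \frac{1-(p^k-1)p^{-k}}{|P'|}\ >\ 0.\qedhere
\]
\end{proof}

The next lemma contains the first of our two constructions of subgroups with many degrees.

\begin{lemm}\label{high}
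A $W$-sparse $p$-group $P$ of high rank has class at most $2$, and $\ell(P')<k$.
\end{lemm}
\begin{proof}
We first show that $\ell(P':\gamma_3(P))<k$. If not, then after passing to a quotient we may assume that $P$ has class $2$ and $\ell(P')=k$. Take a composition series
\[
P'=Z_1>Z_2>\cdots>Z_{k+1}=1.
\]
For $1\le i\le k$ choose $z_i\in Z_i-Z_{i+1}$, and choose $\lambda_i\in\Irr(P')$ which is trivial on $Z_{i+1}$ but not on $Z_i$.

The centralizer of an element of $P$ has index at most $p^k$. So Lemma \ref{commutators} allows us to choose, one after another, $k^2$ pairs $(x_{ij},y_{ij})$ with $1\le i,j\le k$, such that $[x_{ij},y_{ij}]=z_i$ and each pair centralizes all earlier pairs. Let $K$ be the centralizer of all these elements. Then $\ell(P:K)\le2k^3\le W$. For $n_1,\dots,n_k\in\{0,1,\dots,k\}$ consider
\[
S=K\cy{x_{ij},y_{ij}~|~1\le i\le k,\ 1\le j\le n_i}.
\]
For any $\lambda$, the number $p^{e_\lambda(\cy{x_{hj},y_{hj}})}$ is the order of $\lambda(z_h)$. For $\lambda=\lambda_i$ this order is $p$ if $h=i$, and is $1$ if $h>i$. By Lemma \ref{degrees}(3),
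\[
e_{\lambda_i}(S)=n_i+(\text{a function of }n_1,\dots,n_{i-1}).
\]
As there are $k+1$ choices for each $n_i$, we can choose $n_1,\dots,n_k$ successively so that $0,e_{\lambda_1}(S),\dots,e_{\lambda_k}(S)$ are distinct. Then $|\cd(S)|>k$, which is impossible.

Now return to the original group, and let $z\in P'$ and $g\in P$. The centralizer of $g$ in $P/\gamma_3(P)$ has index less than $p^k$. By Lemma \ref{commutators}, we have $z\equiv[x,y]$ modulo $\gamma_3(P)$, where $x$ and $y$ commute with $g$ modulo $\gamma_3(P)$. Since $\gamma_3(P)$ is central modulo $\gamma_4(P)$,
\[
[x,y]^g=[x^g,y^g]\equiv[x,y]\pmod{\gamma_4(P)},
\]
and so $[z,g]\in\gamma_4(P)$. Thus $\gamma_3(P)=\gamma_4(P)$, which gives $\gamma_3(P)=1$.
\end{proof}

\begin{lemm}\label{regularize}
Let $P$ be a $p$-group.

{\rm(1)} If $P$ does not have high rank, then it has a characteristic subgroup $H<P$ with $\ell(P:H)<W\ell(P':H')$.

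{\rm(2)} $P$ has a subgroup $H$ of high rank with $\ell(P:H)\le W\ell(P')$.
\end{lemm}
\begin{proof}
(1) Let $U\neq0$ be the span of the forms of rank less than $W$, and put $H=\bigcap_{f\in U}\rad f$. This is a proper characteristic subgroup. Since $U$ has a basis of forms of rank less than $W$, we have $\ell(P:H)<W\dim U$. Every member of $U$ vanishes on $H'$, so $\ell(P':H')\ge\dim U$.

(2) Apply (1) repeatedly.
\end{proof}

\begin{prop}\label{class2}
An $a$-sparse $p$-group $P$ of class at most $2$ has a subgroup $K$ with $\ell(P:K)\le a$ and $\ell(K')\le k^3$.
\end{prop}
\begin{proof}
We may assume that $P'\ne1$. We describe a reduction step which needs only that $P$ is $W$-sparse.

Let $\mathcal L$ be the set of forms of rank less than $W$. It is closed under scalar multiplication. Let $U$ be a subspace of $\Lambda(P)$ which is maximal subject to $U\cap\mathcal L=\{0\}$. The quotient of $P$ by $\bigcap_{f\in U}\ker f$ has high rank, so $\dim U<k$ by Lemma \ref{high}. The maximality of $U$ gives $\Lambda(P)=\mathcal L+U$.

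Let $U_0$ be the span of $U\cap(\mathcal L+\mathcal L+\mathcal L)$, and put $\Lambda_0=\mathcal L+U_0$. Given $f,g\in\mathcal L$, write $f+g=h+v$ with $h\in\mathcal L$ and $v\in U$. Then $v=f+g-h\in U_0$. Hence $\Lambda_0$ is a subspace. It has codimension less than $k$, and all its members have rank less than $W+3W(k-1)<3kW$.

Put $N=\bigcap_{f\in\Lambda_0}\ker f$. Then $\Phi(P')\le N\le P'$ and $\ell(N:\Phi(P'))<k$. By Lemma \ref{degrees}(1) we have $b(P/N)\le p^{3kW/2}$. So Lemma \ref{known}(1) gives an abelian subgroup $K_1/N$ with $\ell(P:K_1)\le6kW$. Write $N=\Phi(P')D$, where $D$ is generated by fewer than $k$ elements. Then $D$ is central, and $\ell(D)\le k^2$ by Lemma \ref{degrees}(4). The derived subgroup of $K_1/D$ lies in $\Phi(P')D/D$, so its exponent is smaller than that of $P'$.

Now repeat the step with $K_1/D$. As $\exp(P')\le p^{k-1}$, we reach an abelian section after at most $k-1$ steps. All sections met on the way are $W$-sparse, because $6k(k-1)W+W\le a$. The last section has the form $K/D_0$ with $\ell(P:K)\le a$ and $\ell(D_0)\le k^3$.
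\end{proof}

We turn to metabelian groups. In the next three results, $B$ is a $p$-group and $A$ is an abelian subgroup containing $B'$. For $b\in B$, the map $x\mapsto[x,b]$ is an endomorphism of $A$ which commutes with the action of $B$. So its image $[A,b]$ is normal in $B$. Put
\[
\rho(b)=\ell([A,b])=\ell(A:C_A(b)).
\]
Then $\rho(b)$ depends only on the subgroup $\cy{b}A$, and $\rho(bb')\le\rho(b)+\rho(b')$.

\begin{lemm}\label{gamma3}
If $\rho(b)\le R$ for all $b\in B$, then $\ell(\gamma_3(B))\le4R^2$.
\end{lemm}
\begin{proof}
In a metabelian group $[x,y,b][y,b,x][b,x,y]=1$. Hence
\begin{equation}\label{jacobi}
[x,y,b]\in[A,x][A,y]\qquad\text{for all }x,y,b\in B.
\end{equation}
Put $V_0=1$. As long as $\gamma_3(B)\nleq V_{i-1}$, choose a commutator $w_i=[x_i,y_i]$ which is not central modulo $V_{i-1}$, and put $V_i=V_{i-1}[A,x_i][A,y_i]$. These are normal subgroups, and they increase strictly by \eqref{jacobi}. Say that the process stops at $V_n$.

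For each $i$, the elements $b$ with $[w_i,b]\in V_{i-1}$ form a proper subgroup of $B$. So some $b$ lies outside at least $n/2$ of these subgroups. For each of the corresponding indices $i$, the element $[w_i,b]$ of $[A,b]$ lies in $V_i-V_{i-1}$. Therefore $n/2\le\rho(b)\le R$, and $\ell(\gamma_3(B))\le\ell(V_n)\le2Rn\le4R^2$.
\end{proof}

\begin{lemm}\label{reduce}
Suppose that $B$ is $I$-sparse and that $\rho(b)\le R$ for all $b\in B$.

{\rm(1)} $B$ has a subgroup $K$ with $\ell(B:K)\le a$ and $\ell(K')\le u$.

{\rm(2)} $B$ has a subgroup $B_1\ge A$ with $\ell(B:B_1)\le I$ such that $\rho(b)\le r$ for all $b\in B_1$.
\end{lemm}
\begin{proof}
(1) Apply Proposition \ref{class2} to $B/\gamma_3(B)$, and use Lemma \ref{gamma3}.

(2) By Lemma \ref{regularize}(2), $K$ has a subgroup $H$ of high rank with $\ell(K:H)\le Wu$. It is $W$-sparse, so $\ell(H')<k$ by Lemma \ref{high}. The group $A\cap K$ is generated by $A\cap H$ and at most $Wu$ further elements, each of which has at most $p^u$ conjugates in $K$. Let $C$ be the centralizer in $H$ of these elements. Then $\ell(B:C)\le a+Wu+Wu^2=I$. For $b\in C$ we have
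\[
[A\cap K,b]=[A\cap H,b]\le H',
\]
so $\rho(b)\le\ell(A:A\cap K)+k\le a+k=r$. Take $B_1=AC$.
\end{proof}

The point of part (2) is that $r$ is much smaller than $R$. This gap gives our second construction of subgroups with many degrees.

\begin{prop}\label{metabelian}
Suppose that $B$ is $t$-sparse, that $B/A$ is elementary abelian, and that every subgroup of $B$ containing $A$ has at most $k$ character degrees. Then $B$ has a subgroup $K$ with $\ell(B:K)\le t$ and $\ell(K')\le t$.
\end{prop}
\begin{proof}
For $N\unlhd B$ with $N\le A$, put $\rho_N(b)=\ell([A,b]N/N)$. When $N$ is replaced by a $B$-invariant subgroup of index $p$, this number increases by $0$ or $1$. Starting with $B_0=B$ and $N_0=A$, we construct descending chains of subgroups $B_i\ge A$ and $N_i\unlhd B$ such that
\begin{equation}\label{small}
\ell(B:B_i)\le iI\qquad\text{and}\qquad\rho_{N_i}(b)\le r\quad\text{for all }b\in B_i.
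\end{equation}

Suppose that $B_i$ and $N_i$ are given, with $i<k$. Then $B_i$ is $I$-sparse. If $\rho(b)\le R$ for all $b\in B_i$, then Lemma \ref{reduce}(1), applied to $B_i$, gives the required subgroup $K$. Otherwise, descend from $N_i$ to $1$ along a chief series of $B$. We reach a term $N_{i+1}$ for which the maximum of $\rho_{N_{i+1}}$ on $B_i$ is exactly $R$. Choose $b_{i+1}\in B_i$ attaining this maximum. Lemma \ref{reduce}(2), applied to $B_i/N_{i+1}$, gives $B_{i+1}$.

It remains to show that the process cannot produce $k$ elements $b_1,\dots,b_k$. Suppose that it does, and put
\[
S_i=\cy{b_{i+1},\dots,b_k}A\le B_i\quad(0\le i\le k),\qquad S=S_0.
\]
Since $\rho_{N_j}(b_j)=R>r$, we have $b_j\notin S_j$. Hence $|S:S_i|=p^i$. Fix $i$ with $1\le i\le k$. We claim that $p^i\in\cd(S)$.

Let $g\in S-S_i$. Then $g=b_j^nh$ for some $j\le i$, some $n$ prime to $p$ and some $h\in S_j$. As $N_i\le N_j$, subadditivity and \eqref{small} give
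\begin{equation}\label{large}
\rho_{N_i}(g)\ge\rho_{N_j}(g)\ge R-r.
\end{equation}
Modulo $N_i\prod_{j>i}[A,b_j]$, the subgroup $A$ is central in $S_i$. So the image of $S_i'$ is generated by the commutators of pairs among $b_{i+1},\dots,b_k$. These have order at most $p$, since $b_j^p\in A$. Therefore
\[
\ell(N_iS_i':N_i)\le(k-1)r+k^2.
\]
Put $V=A/N_iS_i'$, on which $S/S_i$ acts. By \eqref{large}, every $g\in S-S_i$ satisfies
\[
\ell([V,g])\ge R-kr-k^2=kr-k^2\ge k,
\]
so $g$ fixes at most $p^{-k}|V|$ characters of $V$. There are fewer than $p^k$ nontrivial elements in $S/S_i$. Hence some $\lambda\in\Irr(V)$ has inertia group exactly $S_i$ in $S$. Since $S_i/N_iS_i'$ is abelian, $\lambda$ extends to $S_i$, and the extension induces an irreducible character of $S$ of degree $p^i$. This proves the claim.

Thus $1,p,\dots,p^k\in\cd(S)$. As $S$ contains $A$, this contradicts the hypothesis.
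\end{proof}

Two more lemmas are needed to pass to arbitrary $p$-groups.

\begin{lemm}\label{normal}
Let $P$ be a $p$-group with a subgroup $K$ such that $\ell(P:K)\le t$ and $\ell(K')\le t$. Then $P$ has a characteristic subgroup $L$ with $\ell(P:L)\le t$ and $\ell(L')\le16t^4$.
\end{lemm}
\begin{proof}
Let $X$ be the set of elements with at most $p^{2t}$ conjugates in $P$. It contains $K$, is closed under taking powers, and is invariant under automorphisms. Put $L=\cy{X}$.

Suppose that $J<L$ is generated by elements of $X$. Take a subnormal series $J=J_0\unlhd\cdots\unlhd J_n=P$, and let $s$ be least with $X\cap J_s\not\subseteq J$. Then $J=\cy{X\cap J_{s-1}}$ is normal in $J_s$. So $J$ is normalized by some $x\in X-J$, and $J\cy{x}$ is a larger subgroup generated by elements of $X$.

Starting from $K$, we reach $L$ in at most $t$ such steps. Hence each element of $L$ is a product of at most $t+1$ elements of $X$, and has at most $p^{2t(t+1)}\le p^{4t^2}$ conjugates. Now apply Lemma \ref{known}(2).
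\end{proof}

\begin{lemm}\label{cyclic}
Let $P=\cy{g}A$ be a $p$-group, where $A$ is an abelian normal subgroup. If $g$ induces an automorphism of order $p^n$ on $A$, then $|\cd(P)|\ge n+1$.
\end{lemm}
\begin{proof}
As $P/A$ is cyclic, $\cd(P)$ is the set of orbit sizes of $\cy{g}$ on $\Irr(A)$. Let $0\le j<n$, put $h=g^{p^j}$, and let $F<\Irr(A)$ be the group of fixed points of $h$. Choose $\mu$ whose image in $\Irr(A)/F$ has order $p$ and is fixed by $h$. Then $\mu^h=\mu\nu$ with $\nu\in F$, and $\nu^p=1$ because $\mu^p\in F$. So $\mu$ is fixed by $h^p$ but not by $h$, and its orbit has size $p^{j+1}$.
\end{proof}

We now prove the two theorems.

\begin{proof}[\bf Proof of Theorem B]
For a $p$-group $G$ put
\[
\varphi(G)=\min_{H\unlhd G}\bigl(\ell(G:H)+W\ell(H')\bigr).
\]
We prove the following by induction on $|G|$: if $G$ is $T$-sparse, then $\varphi(G)\le M$, and any $H$ attaining the minimum has class at most $2$ and satisfies $\ell(H')<k$. Since $M\le T\le k^c$, this gives the theorem.

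Let $G\ne1$ and let $N$ be a normal subgroup of order $p$. Taking preimages, we get $\varphi(G)\le\varphi(G/N)+W\le M+W$. Let $H$ attain the minimum for $G$. Then $\ell(G:H)\le M+W$, so every subgroup containing $H$ is $t$-sparse. By minimality and Lemma \ref{regularize}(1), $H$ has high rank. By Lemma \ref{high}, it has class at most $2$ and $\ell(H')<k$.

It remains to show that $\ell(G:H)\le m^2$, for then $\varphi(G)\le m^2+kW=M$. Put $\overline G=G/H'$ and $A=H/H'$. If $L\unlhd\overline G$, then the preimage of $L$ in $G$ has derived subgroup of order at most $|L'||H'|$. So the minimality of $H$ gives
\begin{equation}\label{minimal}
\ell(L)-\ell(A)\le W\ell(L')\qquad\text{for all }L\unlhd\overline G.
\end{equation}
In particular $A$ is a maximal abelian normal subgroup of $\overline G$, and so $\overline G/A$ acts faithfully on $A$. Every subgroup of $\overline G$ containing $A$ has at most $k$ degrees. By Lemma \ref{cyclic}, it follows that $\exp(\overline G/A)\le p^{k-1}$.

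Let $E/A$ be a maximal abelian normal subgroup of $\overline G/A$, and let $B/A=\Omega_1(E/A)$. Then $B\unlhd\overline G$, and $B$ and $A$ satisfy the hypotheses of Proposition \ref{metabelian}. By that proposition and Lemma \ref{normal}, $B$ has a characteristic subgroup $L$ with $\ell(B:L)\le t$ and $\ell(L')\le16t^4$. Applying \eqref{minimal} to $L$, we obtain
\[
\ell(B:A)\le t+16Wt^4.
\]
So the abelian group $E/A$ has rank at most $t+16Wt^4$ and exponent less than $p^k$, whence $\ell(E:A)\le m$. By Lemma \ref{known}(3), we conclude that $\ell(G:H)\le m(m+1)/2\le m^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
(1) Suppose that $G$ has no subgroup as in the statement, and take $H$ as in Theorem B. Then $G/H$ has class at most $k^c$, so its derived length is at most $c\log_2k+1$. Since $\dl(H)\le2$, we get $\dl(G)\le c\log_2k+3$.

(2) For each prime $p$, all subgroups of $O_p(G)$ are subnormal in $G$. Hence $\dl(F(G))\le c\log_2k+3$ by (1). Also $\dl(G/F(G))\le c_1\log_2k+c_2$ by Lemma \ref{known}(4). As $\log_2k\ge1$, the sum of these bounds is at most an absolute multiple of $\log_2k$.
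\end{proof}

\section{Two examples}

The first example shows that the order of growth in Theorem A cannot be lowered, even for $p$-groups of maximal class. Groups of this type were studied by Kov\'acs and Leedham-Green \cite{KLG}.

\medskip\noindent{\bf Example 1.}
Let $d\ge4$, $n=2^d-1$ and $p>n$. Let $L$ be the Lie algebra over $\mathbb F_p$ with basis $e_1,\dots,e_n$ and
\[
[e_i,e_j]=(j-i)e_{i+j},
\]
where $e_i=0$ for $i>n$. The Lazard correspondence turns $L$ into a group $G$ of maximal class and order $p^n$. Let $L_i$ be the span of $e_i,\dots,e_n$. Then $L_i'=L_{2i+1}$, so $\dl(G)=d$. Every character degree of a subgroup of $G$ is at most $p^{(n-1)/2}$. Hence every subgroup has at most $k=2^{d-1}$ degrees, and
\[
\dl(G)=\log_2k+1.
\]
Moreover $[e_i,[e_i,e_{i+1}]]=(i+1)e_{3i+1}$. So an ideal of class at most $2$ is some $L_i$ with $i\ge n/3$, and the corresponding normal subgroup has index at least $p^{(2k-4)/3}$. Thus the bound for $\ell(G:H)$ in Theorem B must grow at least linearly in $k$.

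\medskip
The second example shows that subgroups cannot be omitted from the hypothesis of Theorem B.

\medskip\noindent{\bf Example 2.}
Let $G$ be the group of upper unitriangular $3\times3$ matrices over the field with $p^n$ elements, where $n\ge k$. Then $\ell(G')=n$, and $e_\lambda(G)=n$ for every nontrivial $\lambda\in\Irr(G')$. By Lemma \ref{degrees}, a subgroup of index $p^s$ has at most $s+2$ character degrees. So $G$ is $(k-2)$-sparse.

On the other hand, suppose that $H\le G$ and $\ell(H')<k$. Then $e_\lambda(H)=0$ for some $\lambda\ne1$, and Lemma \ref{degrees}(2) gives $\ell(G:H)\ge n$. Since $n$ is arbitrary, Theorem B becomes false if its hypothesis is imposed only on the subgroups of index at most $p^{k-2}$.

\end{document}
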